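\documentclass[aps,prb,onecolumn,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Universal Entanglement Swapping without Post-Selection\\ in Critical Fermionic Gaussian States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell measurements on two copies of a fermionic Gaussian state can leave the copies maximally entangled, but the required outcome is exponentially rare. We determine the entanglement produced by typical outcomes in critical chains. When an interval of length $\ell$ is measured and no outcome is discarded, the interlayer entropy divided by $\ln\ell$ converges in mean to $\kappa c/3$. The constant $\kappa$ is the same for all translation-invariant free Majorana chains with one linear band crossing ($c=1/2$) and for the half-filled hopping chain ($c=1$). We express $\kappa$, and the limiting entanglement spectrum, through an explicit random integral operator, and we prove $8\ln2/\pi^2\le\kappa\le1-2/\pi^2$. In particular $\kappa>1/2$. At the free-fermion point this disproves the expectation that the Born average has the coefficient $c/6$ given by boundary conformal field theory for a fixed outcome. The proof starts from the lattice and uses no replicas.
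\end{abstract}
\maketitle

\section{Introduction}

Entanglement swapping entangles two systems that have never interacted, by a joint measurement on their partners~\cite{Zukowski}. For many-body states the measurement has exponentially many outcomes, and a particular outcome need not resemble a typical one.

Fang, Tang and Wen~\cite{FTW} found a distinguished outcome for two copies of a half-filled Slater determinant. If half of the interlayer rungs are found in the same singly occupied Bell state, the other half form a product of Bell pairs, whatever the initial state. Fang~\cite{Fang} then proved that this outcome on $m$ rungs gives entropy $m\ln2$, and that its probability is at most $4^{-m}$. For the hopping chains studied in Ref.~\cite{FTW}, the probability is exponentially small in the square of the length. The scaling of the entanglement averaged over outcomes is posed as an open problem in Ref.~\cite{Fang}.

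For critical spin chains, Hoshino, Oshikawa and Ashida~\cite{HOA} used boundary conformal field theory (CFT) to obtain $\frac c6\ln\ell$ for a uniform qubit Bell outcome. This is half of the initial entanglement. Their simulations of the XXZ chain, at anisotropies $0.75$ and $-0.25$, gave a Born-averaged coefficient near $0.17$. They suggested that the average has the same coefficient as the uniform outcome. Born averages are better understood for occupation measurements on a single chain. Khanna and Vasseur~\cite{KV} described them as averages over conformal boundary conditions. Rajabpour~\cite{Snap} identified the relevant boundary phase as a conformally weighted sum of the outcomes and proved its limit law. Khasseh and Rajabpour~\cite{KR} gave field-theoretic and numerical evidence that this one phase fixes the entanglement between two unmeasured intervals.

Here we remove post-selection from the protocol of Ref.~\cite{FTW} and find the leading asymptotics for critical chains. Universality survives: with probability tending to one, the measurement swaps a fraction $\kappa+o(1)$ of the initial entanglement, with $\kappa$ independent of the microscopic model. This fraction is strictly larger than $1/2$. It depends on the fluctuations of the whole boundary field selected by the outcomes, which a single conformal boundary condition does not capture.

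Section~\ref{sec:main} states the main result and gives an exact formula for every outcome. Section~\ref{sec:proof} proves a more general theorem on the entanglement spectrum. Section~\ref{sec:bounds} bounds $\kappa$, and Sec.~\ref{sec:disc} concludes. The appendices treat the spin and hopping chains, some norm estimates, and a bosonization lemma.

\section{Free fermions under Bell measurements with arbitrary outcomes}
\label{sec:main}

\subsection{Setup and main result}

Layers $A$ and $B$ have $L$ sites each. Their Majorana operators are $a_j$ and $b_j$, $j=1,\dots,2L$, with $a_j^2=b_j^2=1$. Both layers are in the same pure Gaussian state, specified by
\be
\Pi_{ij}=\tfrac12\langle a_ja_i\rangle,\qquad \Pi=\Pi^\dagger=\Pi^2,\qquad \Pi+\Pi^{\mathsf T}=1 .
\ee
A Bell measurement on a rung measures $ia_jb_j=2n_j-1$ for the two Majorana indices $j$ of that site.

For a number-conserving state, write the two fermions on a rung as $c=(a_1+ia_2)/2$ and $\bar c=-i(b_1+ib_2)/2$. The phase in $\bar c$ does not change the state. Then
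\be
ia_1b_1+ia_2b_2=-2(c^\dagger\bar c+{\rm h.c.}),\qquad
ia_1b_1-ia_2b_2=2(c^\dagger\bar c^\dagger+{\rm h.c.}).
\ee
The outcomes $n_1=n_2=0$ and $n_1=n_2=1$ are therefore the states $|\pm\rangle=(c^\dagger\pm\bar c^\dagger)|{\rm vac}\rangle/\sqrt2$ of Ref.~\cite{FTW}. The other two are $(1\pm c^\dagger\bar c^\dagger)|{\rm vac}\rangle/\sqrt2$.

We write $s=\{n_j\}$ for the list of outcomes and $\E$ for the Born average. Let $R$ be the set of unmeasured indices, and $S(s)$ the entanglement entropy between the unmeasured parts of the two layers.

For the main result each layer is a ring of $M$ cells, with a fixed number of Majoranas per cell. We call the state a \emph{single-cone state} if its blocks between cells $x$ and $y$ are
\be\label{eq:cone}
\Pi(x,y)=\frac1M\sum_k e^{ik(x-y)}\widehat\Pi(k),\qquad
\widehat\Pi(2\pi)-\widehat\Pi(0)=e_+e_+^{\mathsf T}-e_-e_-^{\mathsf T}.
\ee
Here $k\in\frac{2\pi}M(\mathbb Z+\frac12)\cap(0,2\pi)$. The projector $\widehat\Pi(k)$ is independent of $M$ and smooth on $[0,2\pi]$, and $e_\pm$ are real orthonormal vectors.

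This class contains the antiperiodic ground state of every finite-range, translation-invariant quadratic Hamiltonian that is gapless only at $k=0$, where two bands cross linearly. Indeed, $\widehat\Pi$ then jumps only at the crossing, and the jump is real because $\Pi+\Pi^{\mathsf T}=1$. Examples are the critical Ising chain and the anisotropic XY chain at its critical field.

\begin{theorem}\label{thm:1}
Let the layers be in a single-cone state $(c=1/2)$, or in the ground state of the half-filled nearest-neighbor hopping ring $(c=1)$. Perform Bell measurements on an arc of rungs, and let $\ell$ be the smaller of the lengths of the arc and its complement. Then
\be\label{eq:main}
\lim_{\ell\to\infty}\E\left|\frac{S(s)}{\ln\ell}-\kappa\,\frac c3\right|=0 .
\ee
The constant $\kappa$ is given by Eq.~\eqref{eq:kappa}. It is the same for all these states, and
\be\label{eq:bounds}
0.56<\frac{8\ln2}{\pi^2}\le\kappa\le1-\frac2{\pi^2}<0.80 .
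\ee
Equation~\eqref{eq:main} also holds for qubit Bell measurements on two critical Ising rings or two XX rings of even length.
\end{theorem}

The initial entropy of the arc is $\frac c3\ln\ell$ to leading order~\cite{CC,JK}, so $\kappa$ is the efficiency of the protocol. For the XX chain the Born-averaged coefficient is at least $8\ln2/(3\pi^2)>0.187$, which excludes $1/6$.

To define $\kappa$, let $\phi_t$, $t\in\mathbb R$, have centered Gaussian increments with
\be\label{eq:phi}
{\rm Var}(\phi_t-\phi_{t'})=2\ln\cosh(t-t').
\ee
Let $\phi_0$ be uniform modulo $\pi$ and independent of the increments. Define the random kernel and its moments
\begin{align}
D(t,t')&=\frac1\pi\left[\frac{\sin(\phi_t-\phi_{t'})}{\sinh(t-t')}+\frac{\sin(\phi_t+\phi_{t'})}{\cosh(t-t')}\right],\label{eq:D}\\
\mu_n&=\int dt_2\cdots dt_{2n}\;\E\big[D(0,t_2)D(t_2,t_3)\cdots D(t_{2n},0)\big].\label{eq:mun}
\end{align}
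We use $\E$ for this average as well. The integrands are elementary, since for real $\epsilon_j$ with $\sum_j\epsilon_j\in2\mathbb Z$,
\be\label{eq:gas}
\E\,e^{i\sum_j\epsilon_j\phi_{t_j}}=\delta_{\sum_j\epsilon_j,0}\prod_{i<j}\big[\cosh(t_i-t_j)\big]^{\epsilon_i\epsilon_j}.
\ee
The efficiency is the convergent series
\be\label{eq:kappa}
\kappa=3\sum_{n\ge1}\frac1{2n(2n-1)}\sum_{j=1}^n(-1)^{j-1}\binom nj\mu_j ,
\ee
in which the term for each $n$ is positive.

\subsection{The doubled state in a coupled basis}

Couple the layers through $f_j=(a_j+ib_j)/2$, so that $n_j=f_j^\dagger f_j$. The doubled state has $\langle f_if_j\rangle=0$ and $\langle f_j^\dagger f_i\rangle=\Pi_{ij}$. It is thus a Slater determinant of $L$ such fermions, and the Bell measurement reads their occupations. The conservation law behind this is due to Bravyi~\cite{Bravyi}, and the mapping is familiar from Bell sampling~\cite{Collura,RTR,Tarabunga}.

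After the measurement, the modes in $R$ are again in a Slater determinant. Let $P_s$ be its projector, $(P_s)_{ij}=\langle f_j^\dagger f_i\rangle_s$, and set
\be
\Delta_s=P_s+P_s^{\mathsf T}-1,\qquad F(z)=h\Big(\frac{1+\sqrt{1-z}}2\Big),
\ee
where $h(p)=-p\ln p-(1-p)\ln(1-p)$.

\begin{proposition}\label{prop}
For any pure Gaussian state, any $m$ measured rungs, and any outcome of nonzero probability,
\be\label{eq:S}
S(s)=\tfrac12\Tr F(\Delta_s^2).
\ee
If $m_\pm$ rungs are found in $|\pm\rangle$, then $|m_+-m_-|\ln2\le S(s)\le m\ln2$.
\end{proposition}

\noindent\textit{Proof.}
Since $a_j=f_j+f_j^\dagger$, the post-measurement matrix $\frac12\langle a_ja_i\rangle_s$ is $\Pi^A_s=(1+P_s-P_s^{\mathsf T})/2$. The entropy is $\frac12\Tr h(\Pi_s^A)$~\cite{Peschel}. Any two projectors satisfy $(P-P')^2+(P+P'-1)^2=1$. Hence $4\Pi_s^A(1-\Pi_s^A)=\Delta_s^2$, which gives Eq.~\eqref{eq:S}.

Number conservation gives $2\,{\rm rank}\,P_s-|R|=2(m_+-m_-)$. So either the ranges or the kernels of $P_s$ and $P_s^{\mathsf T}$ intersect in dimension at least $2|m_+-m_-|$. On that intersection $\Delta_s^2=1$, and $F(1)=\ln2$. The upper bound holds because the unmeasured part of $A$ initially has a density matrix of rank at most $2^m$, and a measurement elsewhere cannot enlarge its support. \qed

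\medskip
The post-selected results follow at once. The choice $m_+=m$ gives $S=m\ln2$, as in Ref.~\cite{Fang}. If also $m=L/2$, then $P_s=1$ and every unmeasured rung is in $|-\rangle$, which is Theorem~1 of Ref.~\cite{FTW}. For typical outcomes, counting dimensions is not enough and we need the spectrum of $\Delta_s$.

\section{Proof of Theorem~\ref{thm:1}: universal entanglement spectrum}
\label{sec:proof}

We prove the following stronger statement.

\begin{theorem}\label{thm:2}
There is a finite measure $\mu$ on $(0,1]$ with $\int z^{n-1}d\mu=\mu_n$ for all $n\ge1$ and with the following property. Take any single-cone state, and let $R$ be an arc of cells, up to a bounded number of Majoranas at its ends. For every continuous $G$ on $[0,1]$ with $|G(z)|\le Cz^\gamma$ for some $\gamma>1/2$,
\be
\lim_{\ell\to\infty}\E\left|\frac{\Tr G(\Delta_s^2)}{\ln\ell}-\int\frac{G(z)}z\,d\mu(z)\right|=0 .
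\ee
\end{theorem}

The proof has three parts. A sum rule gives the total variance of $P_s$. Correlations of $P_s$ with explicit functions of the outcomes then identify a component of $P_s$. That component accounts for the whole variance to leading order, so it determines the spectrum.

We write $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert--Schmidt and trace norms, and $\Pi_R$ for the restriction of $\Pi$ to $R$. Put $Y=P_s-\Pi_R$. Then $\Delta_s=Y+\overline Y$, where the bar is entrywise complex conjugation.

\subsection{Total variance}

\begin{lemma}\label{lem:sum}
$\E\|Y\|_2^2=\pi^{-2}\ln\ell+O(1)$ and $\E\Tr|\Delta_s|=O(\ln\ell)$.
\end{lemma}

\noindent\textit{Proof.}
The measurement does not change the averaged state on $R$, so $\E P_s=\E\Pi_s^A=\Pi_R$. Since $P_s^2=P_s$,
\[
\E\|Y\|_2^2=\Tr\Pi_R(1-\Pi_R)=\|\Pi_{R,R^c}\|_2^2 .
\]
The trace of a concave function is concave in the matrix, so
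\[
\E\Tr|\Delta_s|=2\,\E\Tr\sqrt{\Pi_s^A(1-\Pi_s^A)}\le2\Tr\sqrt{\Pi_R(1-\Pi_R)}=2\|\Pi_{R,R^c}\|_1 .
\]
Both norms are estimated in Appendix~\ref{app:norms}. \qed

\subsection{The limiting kernel}

Near an endpoint, model the measured region by $(-\infty,0)$ and the unmeasured region by $(0,\infty)$. For a real density $q$ on $(-\infty,0)$ define its charge, potential and energy,
\be
w=\int q,\qquad \Phi_q(x)=\int\ln|x-\sigma|\,q(\sigma)\,d\sigma,\qquad \cE(q,q')=-\int\Phi_q\,q',
\ee
and write $\cE(q)=\cE(q,q)$. Let $\mathcal Q$ consist of the real $q\in C_c^\infty(-\infty,0)$ with integer charge.

Let $X$ be the centered linear Gaussian field on neutral densities with variance $2\cE(q)$. Fix $q_0\in\mathcal Q$ of charge one and an independent uniform angle $\xi$. Extend $X$ by $X(q)=X(q-wq_0)+w\xi$. For integer charge,
\be\label{eq:char}
\E\,e^{iX(q)}=\delta_{w,0}\,e^{-\cE(q)} .
\ee

We apply $X$ to the harmonic measure of the slit plane seen from $x>0$,
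\be
\omega_x(\sigma)=\frac{\sqrt x}{\pi\sqrt{|\sigma|}\,(x+|\sigma|)},\qquad \sigma<0 .
\ee
This is the usual way to condition a free field on its boundary values~\cite{Sheffield}. The density $\omega_x$ has charge one, lies in $L^{3/2}$, and has a finite logarithmic moment. Hence $\omega_x-q_0$ is a limit, in energy, of neutral elements of $\mathcal Q$.

The potential of $\omega_x$ equals $2\ln(\sqrt x+\sqrt y)$ at $y>0$ and $\ln|x-\sigma|$ at $\sigma<0$. Therefore $\cE(q,\omega_x)=-\Phi_q(x)$ and $\cE(\omega_x,\omega_y)=-2\ln(\sqrt x+\sqrt y)$. With $x=e^{4t}$, $y=e^{4t'}$ and $\tau=t-t'$, this gives
\be\label{eq:energies}
e^{-\cE(\omega_x-\omega_y)/4}=\sech\tau,\qquad
e^{-\cE(\omega_x+\omega_y)/4}=4\sqrt{xy}\,\cosh\tau .
\ee
So $\phi_t=-X(\omega_x)/2$ has the law specified in and below Eq.~\eqref{eq:phi}.

For chiralities $\alpha,\beta=\pm1$ and $x\ne y$, define
\be\label{eq:Q}
Q_{\alpha\beta}(x,y)=\frac{\alpha\,e^{i(\alpha\phi_t-\beta\phi_{t'})}}{8\pi i\sqrt{xy}}\times
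\begin{cases}1/\sinh\tau,&\alpha=\beta,\\ 1/\cosh\tau,&\alpha\ne\beta.\end{cases}
\ee
This is the kernel of a fermion outside a reflecting slit (compare Refs.~\cite{Raj15,ET}), dressed by the random phase $\phi$. Apply Eq.~\eqref{eq:char} to the density $q-(\alpha\omega_x-\beta\omega_y)/2$. Using Eq.~\eqref{eq:energies} and $x-y=4\sqrt{xy}\sinh\tau\cosh\tau$, we obtain
\be\label{eq:coulomb}
\E\big[e^{iX(q)}Q_{\alpha\beta}(x,y)\big]=\delta_{w,(\alpha-\beta)/2}\;\frac{\alpha}{2\pi i}\;e^{-\cE(q)-\alpha\Phi_q(x)+\beta\Phi_q(y)}\times
\begin{cases}1/(x-y),&\alpha=\beta,\\1,&\alpha\ne\beta.\end{cases}
\ee

The lattice has the same correlations. Label the cells by $-M/2\le x<M/2$, with an endpoint of the arc at $0$ and the measured cells on its left. Let $x_j$ be the cell of mode $j$. For an integer scale $d$, $u\in C_c^\infty(0,\infty)$ and $q\in\mathcal Q$, define
\be\label{eq:W}
u_d^\alpha(x)=d^{-1/2}u(x/d)\,e_\alpha,\qquad
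W_q=\zeta^w\exp\Big[i\sum_j\theta_q(x_j/d)\big(n_j-\tfrac12\big)\Big],\qquad
\theta_q(\sigma)=2\pi\int_{-\infty}^\sigma q .
\ee
Here $\zeta$ is a deterministic phase. A mode with $\theta_q\in2\pi\mathbb Z$ contributes only a fixed sign. Thus $W_q$ is a function of the outcomes alone once $d$ and $\ell/d$ are large. Also $W_qW_{q'}=W_{q+q'}$.

\begin{lemma}\label{lem:local}
The phases $\zeta=\zeta(d,M)$ can be chosen so that, as $d\to\infty$ and $\ell/d\to\infty$,
\be
\E W_q\to\E\,e^{iX(q)},\qquad
\E\big[W_q\langle u_d^\alpha,P_sv_d^\beta\rangle\big]\to\E\big[e^{iX(q)}\langle u,Q_{\alpha\beta}v\rangle\big]
\ee
for all $q\in\mathcal Q$ and all $u,v\in C_c^\infty(0,\infty)$ with disjoint supports.
\end{lemma}

The left sides are expectation values in the state before measurement, so they can be computed by bosonization. This is done in Appendix~\ref{app:bos}. The lemma also applies at the other endpoint, because reflection preserves Eq.~\eqref{eq:cone} after exchanging $e_\pm$.

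\begin{lemma}\label{lem:erg}
Let $D_T$ be the restriction of $D$ to $L^2(0,T)$. Then $\|D_T\|\le1$, and $\E|T^{-1}\Tr D_T^{2n}-\mu_n|\to0$ as $T\to\infty$.
\end{lemma}

\noindent\textit{Proof.}
Let $U$ be convolution with the principal value of $\pi^{-1}(1/\sinh\tau+1/\cosh\tau)$. Its Fourier multiplier is $\sech\frac{\pi k}2-i\tanh\frac{\pi k}2$, so $U$ is unitary. We have $D=\sin\phi\,U\cos\phi+{\rm h.c.}$ Therefore
\[
|\langle u,Du\rangle|\le2\|u\sin\phi\|\,\|u\cos\phi\|\le\|u\|^2 .
\]

Equation~\eqref{eq:phi} gives $(\E|D(t,t')|^p)^{1/p}\le C_pe^{-|t-t'|}$. By H\"older's inequality the integral \eqref{eq:mun} converges absolutely, and
\[
\E\Big|\Tr D_T^{2n}-\int_0^TD^{2n}(t,t)\,dt\Big|=O(1).
\]
The process $D^{2n}(t,t)$ is stationary with mean $\mu_n$, so it remains to check ergodicity.

In Eq.~\eqref{eq:gas}, translate one group of points by $r\to\infty$. If both groups are neutral, the product of the cross factors tends to one. If their charges are opposite and nonzero, it tends to zero. In every other case the expectation vanishes. Expectations therefore factorize in the limit. These exponentials span a dense subspace of the square-integrable functions of $\phi$ that are invariant under $\phi\to\phi+\pi$. The process is thus mixing, and the $L^1$ ergodic theorem applies. \qed

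\subsection{Saturation of the variance}

\noindent\textbf{Proof of Theorem~\ref{thm:2}.}

\emph{Step 1: one window in the continuum.}
Fix a large integer $\lambda=e^{4T}$. Let $Y_\infty$ be the kernel $Q-\E Q$ restricted to $L^2(1,\lambda)\otimes\mathbb C^2$. We have $dx\,dy/(xy)=16\,dt\,dt'$ and $(1-\sech^2\tau)/\sinh^2\tau=\sech^2\tau$. The four blocks then contribute equally, and
\be\label{eq:window}
\E\|Y_\infty\|_2^2=\frac1{\pi^2}\int_0^T\!\!\int_0^T\sech^2(t-t')\,dt\,dt'
=\frac2{\pi^2}\ln\cosh T\ge\frac2{\pi^2}(T-\ln2).
\ee

The variables $e^{iX(q)}$, $q\in\mathcal Q$, form a multiplicative group. Their span is therefore dense in $L^2$ of the $\sigma$-algebra they generate, and $Y_\infty$ is measurable for this $\sigma$-algebra. Products of smooth functions with disjoint supports span a dense subspace of $L^2((1,\lambda)^2)$. So there is a finite sum
\be
Z=\sum_ie^{iX(q_i)}\,|u_i,\alpha_i\rangle\langle v_i,\beta_i|
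\qquad\text{with}\qquad\E\|Z-Y_\infty\|_2^2\le1,
\ee
where $u_i,v_i\in C_c^\infty(1,\lambda)$ have disjoint supports for each $i$.

\emph{Step 2: all windows on the lattice.}
At each endpoint, take the windows of unmeasured cells at distances between $d$ and $\lambda d$, for $d=d_0\lambda^j$ with $j\ge0$ and $\lambda d\le\ell/d_0$. Here $d_0$ is a large fixed integer. The windows are disjoint, and their number is
\[
K=\frac{\ln\ell}{2T}+O(1).
\]
Terms written $O(1)$ may depend on $T$ and $d_0$.

For a window $I$, obtain $Z_I$ from $Z$ by replacing $e^{iX(q_i)}$ with $W_{q_i}$ and each vector with its lattice version \eqref{eq:W}. Inner products of lattice vectors converge to those in the continuum. Lemma~\ref{lem:local}, used also with $q=0$, gives
\[
\E\|Z_I\|_2^2-2\re\E\Tr Z_I^\dagger Y\;\longrightarrow\;\E\|Z-Y_\infty\|_2^2-\E\|Y_\infty\|_2^2 .
\]
Choose $d_0$ so that the error is below one in every window. Different $Z_I$ are orthogonal. Lemma~\ref{lem:sum} and Eq.~\eqref{eq:window} therefore give
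\be\label{eq:sat}
\E\Big\|Y-\sum_IZ_I\Big\|_2^2\le\frac{\ln\ell}{\pi^2}-K\Big(\frac{2T}{\pi^2}-3\Big)+O(1)\le\frac{2\ln\ell}T+O(1).
\ee
The leading terms cancel exactly. This is the key estimate.

\emph{Step 3: moments.}
For a Hilbert--Schmidt operator $A$, let $\cN(A)=\sum_i\min(\varsigma_i^2,1)^n$, where $\varsigma_i$ are the singular values of $A+\overline A$. Mirsky's theorem~\cite{Mirsky} says that the $\ell^2$ distance between the ordered singular values of two operators is at most their Hilbert--Schmidt distance. Hence
\be\label{eq:lip}
|\cN(A)-\cN(B)|\le4n\big(\|A\|_2+\|B\|_2\big)\|A-B\|_2 .
\ee
We have $\cN(Y)=\Tr\Delta_s^{2n}$, and $\cN$ is additive over windows. Equations~\eqref{eq:sat} and \eqref{eq:lip}, Lemma~\ref{lem:sum} and Cauchy--Schwarz give
\be\label{eq:step3}
\E\Big|\Tr\Delta_s^{2n}-\sum_I\cN(Z_I)\Big|\le C_nT^{-1/2}\ln\ell+o(\ln\ell),
\ee
with $C_n$ independent of $T$.

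By Lemma~\ref{lem:local}, all joint Fourier moments of the phases $W_{q_i}$ converge, so these phases converge in law. The quantity $\cN(Z_I)$ is a continuous function of the phases and of the inner products among the finitely many vectors and their conjugates. Here we use that $e_\pm$ are real, so conjugation commutes with passing to the lattice. After increasing $d_0$, every window satisfies
\[
\E|\cN(Z_I)-2T\mu_n|\le\E|\cN(Z)-2T\mu_n|+1 .
\]
Equation~\eqref{eq:lip} also gives $\E|\cN(Z)-\cN(Y_\infty)|\le C_n\sqrt T$.

Since $\E Q$ is imaginary, $Y_\infty+\overline{Y_\infty}=2\re Q$. Its diagonal and off-diagonal blocks are
\[
\frac{\sin(\phi_t-\phi_{t'})}{4\pi\sqrt{xy}\,\sinh\tau}
\qquad\text{and}\qquad
\frac{\sin(\phi_t+\phi_{t'})}{4\pi\sqrt{xy}\,\cosh\tau}.
\]
The unitary change of variable from $x$ to $t$ multiplies kernels by $4\sqrt{xy}$. In the basis $(e_+\pm e_-)/\sqrt2$ the operator becomes $D_T[\phi]\oplus D_T[\phi+\pi/2]$. Both summands have the same law, so Lemma~\ref{lem:erg} gives $\E|\cN(Y_\infty)-2T\mu_n|=o(T)$.

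Sum these estimates over the $K$ windows and insert them in Eq.~\eqref{eq:step3}. Taking first $\ell\to\infty$ and then $T\to\infty$ yields
\be\label{eq:moments}
\E\big|\Tr\Delta_s^{2n}/\ln\ell-\mu_n\big|\to0\qquad(n\ge1).
\ee

\emph{Step 4: general test functions.}
Let $z_i\in[0,1]$ be the eigenvalues of $\Delta_s^2$. By Eq.~\eqref{eq:moments}, the measures $\E\sum_iz_i\delta_{z_i}/\ln\ell$ converge weakly to a measure $\mu$ with the stated moments. Polynomial approximation proves the theorem whenever $G(z)/z$ is continuous on $[0,1]$.

The bound $\E\Tr|\Delta_s|=O(\ln\ell)$ implies $\int z^{-1/2}d\mu<\infty$, so $\mu$ has no atom at zero. For general $G$, cut off the region $z\le\varepsilon$ continuously. The same bound shows that both sides change by $O(\varepsilon^{\gamma-1/2})$. Letting $\varepsilon\to0$ completes the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:1}.}
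Since $F(z)\le Cz^{3/4}$, Theorem~\ref{thm:2} and Eq.~\eqref{eq:S} give Eq.~\eqref{eq:main} for single-cone states, with
\be\label{eq:kmu}
\kappa=3\int\frac{F(z)}z\,d\mu(z).
\ee
The Taylor series of $h$ about $1/2$ gives
\be\label{eq:series}
F(z)=\sum_{n\ge1}\frac{1-(1-z)^n}{2n(2n-1)} .
\ee
Monotone convergence turns Eq.~\eqref{eq:kmu} into Eq.~\eqref{eq:kappa}. Appendix~\ref{app:chains} splits the hopping ring into two single-cone states, whose entropies add, and reduces qubit Bell measurements to fermionic ones. The bounds \eqref{eq:bounds} are proved in the next section. \qed

\section{Relation between the swapped and the initial entanglement}
\label{sec:bounds}

The first moment has a closed form. By Eq.~\eqref{eq:gas},
\[
\E\sin^2(\phi_t-\phi_{t'})=\tfrac12(1-\sech^4\tau),\qquad
\E\sin^2(\phi_t+\phi_{t'})=\tfrac12,
\]
and the cross term in $D^2$ averages to zero. Therefore
\be
\mu_1=\frac1{\pi^2}\int_{-\infty}^\infty\Big(\sech^2\tau+\tfrac12\sech^4\tau\Big)d\tau=\frac8{3\pi^2}.
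\ee
Each numerator in Eq.~\eqref{eq:series} is at least $z$, so $F(z)\ge z\ln2$. This is the standard bound of entropy by number fluctuations~\cite{Klich}. It gives $\kappa\ge3\mu_1\ln2=8\ln2/\pi^2$.

For the upper bound, note that $h(p)-2p(1-p)$ is concave, because $h''\le-4$. Since $\E\Pi_s^A=\Pi_R$, Jensen's inequality gives
\be
2\,\E S-\tfrac12\E\Tr\Delta_s^2\le\Tr h(\Pi_R)-2\Tr\Pi_R(1-\Pi_R).
\ee
As $\kappa$ is universal, we may evaluate this for the critical Ising chain, with $\ell$ unmeasured sites and $M$ arbitrarily large. As $M\to\infty$, $\Pi_R$ becomes unitarily equivalent to the half-filled sine kernel on $2\ell$ sites. For that kernel $\Tr h(\Pi_R)=\frac13\ln\ell+O(1)$~\cite{JK}. Dividing by $\ln\ell$ gives
\[
\frac\kappa3-\frac4{3\pi^2}\le\frac13-\frac2{\pi^2},
\]
which is $\kappa\le1-2/\pi^2$.

\section{Discussion and Conclusion}
\label{sec:disc}

The universality found in Ref.~\cite{FTW} for one rare outcome has a counterpart for typical outcomes. In the critical chains considered here, they share one limiting entanglement spectrum and swap one universal fraction of the initial entropy. Theorem~\ref{thm:2} also gives the logarithmic coefficient of every R\'enyi entropy of order greater than $1/2$.

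The operator $D$ shows how a fixed boundary condition differs from the Born ensemble. If the phase is frozen at $\phi\equiv\pi/4$, then $D$ is convolution with $1/(\pi\cosh\tau)$, and the corresponding efficiency is
\[
3\int\frac{dk}{2\pi}\,F\Big(\sech^2\frac{\pi k}2\Big)=\frac12 .
\]
This is the value found in Ref.~\cite{HOA}. Under the Born rule, $\phi$ fluctuates on every logarithmic scale. A position-dependent phase does not affect the entanglement between spatial regions, in line with Refs.~\cite{KV,KR}. The layers, however, are the real and imaginary parts of the same fermion $f$, so their entanglement depends on the entire function $\phi$.

We have not found a closed form for $\kappa$ beyond Eq.~\eqref{eq:kappa}. The proof also requires Gaussian states in one dimension. In particular, it does not cover the interacting anisotropies simulated in Ref.~\cite{HOA}, and it gives no rate of convergence. Whether $\kappa$ varies along the critical XXZ line remains open.

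\appendix

\section{The hopping chain and the spin chains}
\label{app:chains}

The half-filled hopping ring has $L$ even and, for $x\ne y$,
\[
\langle c_x^\dagger c_y\rangle=\frac{\sin[\pi(x-y)/2]}{L\sin[\pi(x-y)/L]},
\]
up to a sublattice sign~\cite{LSM}. Put $a_x'=c_x+c_x^\dagger$ and $a_x''=i(c_x^\dagger-c_x)$. Among distinct Majoranas, the only correlations are between $a_x'$ and $a_y''$ with $x-y$ odd.

The Majoranas therefore split into two uncorrelated families. One consists of $a'$ on even sites and $a''$ on odd sites, and the other is its complement. After changes of sign, each family has
\[
\langle a_xa_y\rangle=\frac{2i}{L\sin[\pi(y-x)/L]}\qquad(x-y\ \text{odd}).
\]
This is the ground state of the uniform antiperiodic Majorana ring $i\sum_xa_xa_{x+1}$. It is a single-cone state with two Majoranas per cell. Changing the signs of $a_j$ and $b_j$ together does not affect the measurement. Thus $\Delta_s$ is a direct sum of two matrices covered by Theorem~\ref{thm:2}.

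For spin rings, start the Jordan--Wigner strings at the first measured site. Let $\gamma_j$ and $\bar\gamma_j$ be the Majoranas of the two rings, which commute with each other. The products $\gamma_j\bar\gamma_j$ with $j\le2m$ generate the same algebra as $\sigma_i^x\bar\sigma_i^x$ and $\sigma_i^z\bar\sigma_i^z$ with $i\le m$. Measuring them is the qubit Bell measurement.

With $\mathcal P=\prod_i\sigma_i^z$ on ring $A$, set $a_j=i\gamma_j\mathcal P$ and $b_j=\mathcal P\bar\gamma_j$. These obey the Majorana relations, and
\[
a_ia_j=\gamma_i\gamma_j,\qquad b_ib_j=\bar\gamma_i\bar\gamma_j,\qquad ia_jb_j=-\gamma_j\bar\gamma_j .
\]
Each ground state is Gaussian and has definite parity~\cite{LSM}. The initial state and the measurement are therefore those of Sec.~\ref{sec:main}. Even spin operators on the unmeasured part of $A$ are even polynomials in its $a_j$. Odd ones have zero expectation, since the measurement conserves the total parity of the two rings. The spin and fermion entropies agree.

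\section{Norm estimates}
\label{app:norms}

Let $\Sigma=e_+e_+^{\mathsf T}-e_-e_-^{\mathsf T}$ and $[x]=\sin(\pi x/M)$. Write $\widehat\Pi(k)=\frac{k-\pi}{2\pi}\Sigma+\widehat\Pi_c(k)$. The function $\widehat\Pi_c$ is continuous on the circle and piecewise smooth, so its Fourier coefficients satisfy $\Pi_c(x)=O(x^{-2})$. Summing over momenta gives
\be\label{eq:split}
\Pi(x,y)=\frac{\Sigma}{2iM[x-y]}+\sum_{n\in\mathbb Z}(-1)^n\,\Pi_c(x-y+nM),
\ee
where the first term is omitted at $x=y$.

Consider the $R\times R^c$ block of the second term. A row at distance $j$ from $R^c$ has Euclidean norm $O(j^{-3/2})$, so this block has trace norm $O(1)$. Moving a bounded number of modes across the cut also changes the estimates by $O(1)$. It suffices to treat the first term.

There are $2\min(j,\ell)$ pairs of cells across the cut at cyclic distance $j<M/2$, and $\Tr\Sigma^2=2$. Hence
\[
\|\Pi_{R,R^c}\|_2^2=\sum_{1\le j<M/2}\frac{\min(j,\ell)}{M^2[j]^2}+O(1)=\frac{\ln\ell}{\pi^2}+O(1).
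\]

For the trace norm, let the shorter arc be $\{1,\dots,\ell\}$, and put $p=\frac12$, $p'=\ell+\frac12$. For $x\le\ell<y\le M$, Ptolemy's identity reads
\[
[y-x][\ell]=[y-p][p'-x]+[x-p][y-p'].
\]
It follows that
\[
\frac1{M[y-x]}=\frac{\nu_x\nu_y}{\eta_x+\eta_y}=\int_0^\infty\nu_xe^{-r\eta_x}\,\nu_ye^{-r\eta_y}\,dr,
\qquad
\eta_x=\frac{[x-p]}{|[x-p']|},\quad\nu_x^2=\frac{[\ell]}{M[x-p']^2}.
\]
This is an integral of rank-one matrices. By Cauchy--Schwarz its trace norm is at most
\[
\sum_{x=1}^M\frac{\nu_x^2}{2\eta_x}=\frac1{2M}\sum_{x=1}^M\Big|\cot\frac{\pi(x-p)}M-\cot\frac{\pi(x-p')}M\Big|=O(\ln\ell).
\]

We also need to compare rings of different sizes. Restrict $\Pi$ to $|x|\le N$, with $N\le M/8$, and let $\Pi^{(\infty)}$ be its limit as $M\to\infty$. Then
\be\label{eq:compare}
\|\Pi-\Pi^{(\infty)}\|_1\le CN^2/M^2 .
\ee
For the second term of Eq.~\eqref{eq:split}, the difference has entries $O(M^{-2})$ and dimension $O(N)$, which is enough. For the first term, expand $1/\sin(\pi r)-1/(\pi r)$ in $r=(x-y)/M$. The series starts at first order and converges for $|r|<1$. By the binomial theorem, the matrix $(x-y)^n$ has trace norm at most $(2N+1)(2N)^n$. Summing the series proves Eq.~\eqref{eq:compare}.

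\section{Proof of Lemma~\ref{lem:local}}
\label{app:bos}

Write $f(u)=\sum_j\bar u_jf_j$. Since $W_q$ depends only on measured modes, the two averages in the lemma equal
\be\label{eq:obs}
\langle W_q\rangle\qquad\text{and}\qquad\big\langle f(v_d^\beta)^\dagger f(u_d^\alpha)\,W_q\big\rangle
\ee
in the initial Slater determinant $|\Psi\rangle$. We first compute these on an auxiliary ring with $M=\Lambda d$, where $\Lambda$ is a large fixed even integer.

\subsection{Convergence to two chiral fermions}

On a circle of length $\Lambda$, introduce
\[
\psi_\alpha(x)=\Lambda^{-1/2}\sum_{p\in\mathbb Z+1/2}e^{2\pi ipx/\Lambda}\psi_{\alpha,p}.
\]
Let $\Omega_w$ be the state that fills the modes with $\alpha(p-w)<0$. We fix $\Omega_1=-i\psi_{+,1/2}^\dagger\psi_{-,1/2}\Omega_0$.

Equation~\eqref{eq:cone} implies that $e_+$ is filled at $k=0^-$ and empty at $k=0^+$, and conversely for $e_-$. For $|p|\le\sqrt M$ we can thus choose orthonormal eigenvectors of $\Pi$, with momentum $k_p=2\pi p/M$, that are filled exactly when $\alpha p<0$. Their cell vectors are $e_\alpha+O(|k_p|)$. Identify them with $\psi_{\alpha,p}$, and identify $\Psi$ with $\Omega_0$. This defines a contraction $\iota$ into the lattice Fock space, which is isometric on states with excitations only at $|p|\le\sqrt M$. For each fixed vector $\chi$, we have $f(u_d^\alpha)\iota\chi-\iota\psi_\alpha(u)\chi\to0$.

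The function $g(\sigma)=\theta_q(\sigma)-2\pi w\sigma/\Lambda$ is smooth and $\Lambda$-periodic. We have $W_q=e^{iJ_M}(\zeta\Gamma)^w$, where
\[
J_M=\sum_jg(x_j/d)\big(n_j-\tfrac12\big),\qquad
\Gamma=\exp\Big[\frac{2\pi i}M\sum_jx_j\big(n_j-\tfrac12\big)\Big].
\]

The unitary $\Gamma^w$ shifts every momentum by $w$ steps. Except at $|w|$ momenta next to the jump, $\widehat\Pi(k_{p-w})-\widehat\Pi(k_p)=O(1/M)$. So the projectors of $\Gamma^w\Psi$ and $\iota\Omega_w$ differ by $o(1)$ in Hilbert--Schmidt norm. The two states then agree up to a phase and an error $o(1)$. Choose $\zeta$ so that $\zeta\Gamma\Psi=\iota\Omega_1+o(1)$.

Let $J=\sum_\alpha\int g\,{:}\psi_\alpha^\dagger\psi_\alpha{:}$. We claim that $J_M\iota\chi-\iota J\chi\to0$ for every $\chi$ with finitely many excitations. Normal order $J_M$ with respect to $\Psi$. The constant term vanishes because $\Pi_{jj}=1/2$. The terms that move an existing particle or hole converge, since the cell vectors tend to $e_\alpha$.

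In the pair terms, the Fourier coefficient $g_n$ multiplies the blocks $[1-\widehat\Pi(k_{p+n})]\widehat\Pi(k_p)$. For the $|n|$ momenta that cross the jump, these tend to the continuum matrix elements. All other blocks are $O(|n|/M)$, with total squared norm $O(n^2/M)$. For each $n$ the Hilbert--Schmidt norm is $O(\sqrt{|n|})$ uniformly in $M$, so the sum over $n$ is dominated. The pair terms converge in Hilbert--Schmidt norm, which proves the claim.

Vectors with finitely many excitations form a core for $J$~\cite{CR}. By the Trotter--Kurtz theorem, convergence of generators on a core implies convergence of the groups (Ref.~\cite{EK}, Chap.~1, Theorem~6.1). Hence $e^{iJ_M}\iota\chi-\iota e^{iJ}\chi\to0$. The expectations \eqref{eq:obs} therefore tend to $\langle\Omega_0|e^{iJ}|\Omega_w\rangle$ and to the integral of $\bar u(x)v(y)$ against
\[
\mathcal G_{\alpha\beta}(x,y)=\langle\Omega_0|\psi_\beta^\dagger(y)\psi_\alpha(x)\,e^{iJ}|\Omega_w\rangle .
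\]
For $w\ne0,1$ this holds up to a phase. Conservation of the two chiral charges forces $w=0$ in the first expression and $w=(\alpha-\beta)/2$ in the second. The case $w=-1$ follows from $w=1$ by Hermitian conjugation, so the undetermined phases play no role.

\subsection{Evaluation}

We use the standard current algebra~\cite{CR,vDS}. On states of zero total charge, $J=J^\uparrow+J^\downarrow$ with $J^\downarrow=(J^\uparrow)^\dagger$. Here $J^\uparrow$ acts on chirality $\alpha$ as the second quantization of $g_\alpha(x)=\sum_{n>0}g_{\alpha n}e^{2\pi i\alpha nx/\Lambda}$. One has $J^\downarrow\Omega_w=0$ and
\[
e^{iJ}=e^{-\sum_{n>0}n|g_n|^2}e^{iJ^\uparrow}e^{iJ^\downarrow},\qquad
e^{-iJ^\uparrow}\psi_\alpha(x)e^{iJ^\uparrow}=e^{ig_\alpha(x)}\psi_\alpha(x).
\]
Thus $\langle\Omega_0|e^{iJ}|\Omega_w\rangle=\delta_{w,0}\,e^{-\sum_{n>0}n|g_n|^2}$, and
\[
\mathcal G_{\alpha\beta}=e^{-\sum_{n>0}n|g_n|^2+ig_\alpha(x)-ig_\beta(y)}\,
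\langle\Omega_0|\psi_\beta^\dagger(y)\psi_\alpha(x)|\Omega_w\rangle .
\]

For $n\ne0$, $g_n=(in)^{-1}\int q(\sigma)e^{-2\pi in\sigma/\Lambda}d\sigma$. Define $\cE_\Lambda$ and $\Phi_\Lambda$ as before, with $\ln|2\sin(\pi r/\Lambda)|$ in place of $\ln|r|$. Summing the logarithmic series, for $0<x,y<\Lambda/2$, gives
\[
\sum_{n>0}n|g_n|^2=\cE_\Lambda(q),\qquad
ig_\alpha(x)-ig_\beta(y)=-\alpha\Phi_\Lambda(x)+\beta\Phi_\Lambda(y)-\frac{i\pi w(x-y)}\Lambda .
\]
The remaining matrix element is
\[
\frac{\alpha}{2i\Lambda\sin[\pi(x-y)/\Lambda]}\quad(\alpha=\beta,\ w=0),\qquad
\frac{e^{i\pi(x-y)/\Lambda}}{i\Lambda}\quad(\alpha=-\beta=1,\ w=1).
\]
The phases depending on $x-y$ cancel. As $\Lambda\to\infty$, we have $\ln|2\sin(\pi r/\Lambda)|=\ln|r|+\ln(2\pi/\Lambda)+o(1)$. The constant contributes a factor $(\Lambda/2\pi)^{w^2}$ to $\mathcal G_{\alpha\beta}$. The limits are exactly Eqs.~\eqref{eq:char} and \eqref{eq:coulomb}.

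\subsection{Return to the original ring}

The observables \eqref{eq:obs} are uniformly bounded and supported on $O(d)$ cells around the origin. The trace distance between two Gaussian states is at most a universal constant times the trace norm of the difference of their correlation matrices~\cite{BMEL}. By Eq.~\eqref{eq:compare}, a given such observable has expectations on the original and auxiliary rings that differ by $O(\Lambda^{-2})+O(d^2/M^2)$.

It remains to fix $\zeta$ independently of $\Lambda$. Choose one pair of nonzero, nonnegative test functions with disjoint supports. On each ring, require the second expectation in Eq.~\eqref{eq:obs}, with $q=q_0$ and $(\alpha,\beta)=(1,-1)$, to be a positive multiple of $-i$. On the auxiliary ring this agrees asymptotically with the choice made above. The modulus of this expectation stays bounded away from zero. So the operators $W_q$ on the two rings agree up to a phase $1+O(\Lambda^{-2})+o(1)$. Let $d\to\infty$ and $\ell/d\to\infty$, and then $\Lambda\to\infty$. This proves the lemma. \qed

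\end{document}
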